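\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}

\begin{document}

\title{Triangles in contraction-critically $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $k$-connected graph on $n$ vertices such that no edge of $G$ can be contracted without destroying
$k$-connectedness. We show that $G$ contains at least $(1-\frac{7}{k+1})n$ triangles, which improves Kriesell's bound of $2n/3$
for all $k\ge 21$. We also show that, for every $k\ge 12$, infinitely many such graphs have at most $n+4k^3$ triangles.
So the least possible number of triangles per vertex does not grow without bound, but tends to $1$ as $k\to\infty$.
\end{abstract}

\section{Introduction}

Graphs in this paper are simple and, except for the auxiliary graph in Section 5, finite. We use $t(G)$ to denote the number of
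triangles in a graph $G$. An edge $e$ of a $k$-connected graph $G$ is {\it contractible} if $G/e$ is $k$-connected, and $G$ is
{\it contraction-critically $k$-connected} if it is not complete and has no contractible edge. By a theorem of Tutte~\cite{Tu61},
there are no such graphs for $k=3$. For larger $k$ there are many. For instance, a noncomplete $k$-regular $k$-connected graph is
contraction-critically $k$-connected whenever each of its edges lies in a triangle.

Thomassen~\cite{Th81} proved that triangles are unavoidable here: for $k\ge 2$, every triangle-free $k$-connected graph has a contractible
edge. Egawa, Enomoto and Saito~\cite{EES86} showed that such a graph has at least as many contractible edges as vertices.
Mader~\cite{Ma88} proved that $t(G)\ge |V(G)|/3$ for every contraction-critically $k$-connected graph $G$, and
Kriesell~\cite{Kr05} improved this to $t(G)\ge 2|V(G)|/3$. For $k=4$, Kriesell's bound is attained by line graphs of cyclically
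4-edge-connected cubic graphs. However, the regular examples above have at least $k|V(G)|/6$ triangles. This leaves the
problem, raised by Kriesell (see \cite{Kr05,Kr13}), of whether $2/3$ can be replaced by an unbounded, perhaps linear, function of $k$.

In this paper, we show that the answer is negative, and we determine the best possible factor up to an error of order $1/k$.
Our lower bound applies to all $k$-connected graphs. Let $c(G)$ denote the number of contractible edges of $G$ that lie in
no triangle.

\begin{theo}\label{lower}
Let $k\ge 7$ be an integer and let $G$ be a $k$-connected graph. Then
$$t(G)+c(G)\ge \frac{k-6}{k+1}\,|V(G)|.$$
\end{theo}

\begin{theo}\label{upper}
Let $k\ge 12$ be an integer. Then there exist infinitely many contraction-critically $k$-connected graphs $G$ such that
$t(G)\le |V(G)|+4k^3$.
\end{theo}

Let $\tau_k$ denote the infimum of $t(G)/|V(G)|$ over all contraction-critically $k$-connected graphs $G$. The two theorems give
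$$1-\frac{7}{k+1}\le \tau_k\le 1 \quad \mbox{for } k\ge 12;$$
so $\tau_k\to 1$ as $k\to \infty$. The lower bound exceeds $2/3$ when $k\ge 21$. We do not know the exact value of $\tau_k$
for any of these $k$. Note that Theorem~\ref{lower} is also a robust form of the result in \cite{EES86}: each triangle costs at most one
contractible edge in the bound.

The rest of the paper is arranged as follows. In Section 2, we record three standard facts about fragments. In Section 3, we show that small
fragments lie on enough triangles to account for all vertices in or adjacent to them. In Section 4, we assign distinct triangles or contractible
edges to almost all other vertices, and prove Theorem~\ref{lower}. In Section 5, we construct an infinite $k$-regular graph
with one triangle per vertex. In Section 6, we cut out a finite piece of this graph and close its two ends, to prove
Theorem~\ref{upper}.

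\section{Lemmas}

For integers $a\le b$, let $[a,b]=\{a,a+1,\ldots,b\}$. Let $G$ be a $k$-connected graph. For $F\subseteq V(G)$, let $N(F)$ be the
set of vertices outside $F$ with a neighbor in $F$, and let $N[F]=F\cup N(F)$ and $\overline F=V(G)-N[F]$. We do not distinguish between a
component and its vertex set. A {\it $k$-cut} is a set of $k$ vertices whose deletion disconnects $G$.

If $F$ and $\overline F$ are nonempty then $|N(F)|\ge k$; and we call $F$ a {\it fragment} if, in addition, $|N(F)|=k$. In this
case, $\overline F$ is also a fragment and $N(\overline F)=N(F)$. If $S$ is a $k$-cut, then each component of $G-S$ is a fragment
with neighborhood $S$. A fragment is {\it nontrivial} if it induces a connected graph on at least two vertices.
Recall that when $G$ is not complete, an edge of $G$ fails to be contractible if, and only if, some $k$-cut contains both of its ends.

Our first lemma is a form of the uncrossing argument used by Mader~\cite{Ma71,Ma88} in his work on atoms. We include proofs
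of all three lemmas for completeness.

\begin{lem}\label{cross}
Let $G$ be a $k$-connected graph, let $F$ and $A$ be fragments of $G$ with $|F|\le \min\{|A|,|\overline A|\}$, and let $S=N(A)$. Then
\begin{itemize}
\item [$(i)$] $|F\cap S|\le k/2$, and
\item [$(ii)$] each component $D$ of $G[F-S]$ is a fragment of $G$, and $S\cap N[F]\subseteq N(D)$.
\end{itemize}
\end{lem}

\pf Let $T=N(F)$. We claim that $|F\cap S|\le |A\cap T|$. First, suppose $A\cap \overline F\ne \emptyset$. Then
$(A\cap T)\cup (S-F)$ separates $A\cap \overline F$ from $F$. So $|A\cap T|+k-|F\cap S|\ge k$, and the claim holds. Now suppose
$A\cap \overline F=\emptyset$. Then
$$|A\cap F|+|A\cap T|=|A|\ge |F|\ge |A\cap F|+|F\cap S|,$$
and the claim holds again. By symmetry, $|F\cap S|\le |\overline A\cap T|$. Adding the two inequalities gives $(i)$.

To prove $(ii)$, we may assume by symmetry that $D\subseteq A$. Then
$$N(D)\subseteq (F\cap S)\cup (T\cap S)\cup (A\cap T).$$
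The set on the right has size at most $|\overline A\cap T|+|T\cap S|+|A\cap T|=k$. On the other hand, $|N(D)|\ge k$, as
$\overline F\subseteq \overline D$. So the above inclusion is an equality between sets of size $k$, and $(ii)$ holds. \qed

\begin{lem}\label{matching}
Let $G$ be a $k$-connected graph, $F$ be a fragment of $G$, and $X\subseteq N(F)$ with $|X|\le |F|$. Then $G$ has a matching
between $X$ and $F$ that covers $X$.
\end{lem}

\pf Otherwise, by Hall's theorem, there exists $Y\subseteq X$ with $|N(Y)\cap F|<|Y|$. Then $F-N(Y)\ne \emptyset$, and
$(N(F)-Y)\cup (N(Y)\cap F)$ is a set of fewer than $k$ vertices separating $F-N(Y)$ from $\overline F$, a contradiction. \qed

\begin{lem}\label{union}
Let $G$ be a $k$-connected graph, and let $F_1,\ldots,F_s$ be fragments of $G$ such that $F_i\cap (F_1\cup \cdots \cup F_{i-1})\ne \emptyset$ for
$2\le i\le s$. Let $U=F_1\cup \cdots \cup F_s$. Then $|N[U]|\le |U|+k$.
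\end{lem}

\pf We apply induction on $s$, the case $s=1$ being clear. Let $s\ge 2$ and $W=F_1\cup \cdots \cup F_{s-1}$. Since $W\cap F_s$ is a nonempty subset of
a fragment, $|N[W\cap F_s]|\ge |W\cap F_s|+k$. Moreover, $N[W\cap F_s]\subseteq N[W]\cap N[F_s]$. Hence,
$$|N[U]|\le (|W|+k)+(|F_s|+k)-(|W\cap F_s|+k)=|U|+k,$$
as desired. \qed

\section{Small fragments}

Let $G$ be a $k$-connected graph. We say that a fragment of $G$ is {\it small} if it is nontrivial and has at most $k-4$ vertices.
As a first step towards Theorem~\ref{lower}, we bound the number of vertices that are in, or adjacent to, a small fragment.

\begin{lem}\label{small}
Let $k\ge 7$, let $G$ be a $k$-connected graph, and let $Z$ be the union of all small fragments of $G$. Then at least
$\frac{k-6}{k+1}|N[Z]|$ triangles of $G$ intersect $Z$.
\end{lem}

\pf Let $\rho=(k-6)/(k+1)$. Consider the graph whose vertices are the small fragments of $G$, two of them being adjacent if they
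intersect. For each component of this graph, call the union of its members a {\it cluster}. The clusters partition $Z$, and no
triangle has two vertices in each of two different clusters. Hence, by Lemma~\ref{union}, it suffices to show that, for each cluster $U$,
at least $\rho(|U|+k)$ triangles have two or more vertices in $U$. Let $u=|U|$. Then

\begin{itemize}
\item [(1)] $G[U]$ has a spanning tree in which each edge lies in at least $\max\{k-u,4\}$ triangles of $G$.
\end{itemize}
For, since small fragments are connected, $G[U]$ has a spanning tree in which each edge has both ends in some small fragment $F\subseteq U$.
Both ends of such an edge have at least $k$ neighbors in $N[F]$, and $|N[F]|=|F|+k$. So they have at least $k-|F|$
common neighbors. Since $|F|\le \min\{u,k-4\}$, we have (1).

\medskip

If $u=2$ then (1) gives $k-2>\rho(k+2)$ triangles. So assume $u\ge 3$. A triangle contains at most two edges of a tree. Hence, by (1), it
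suffices to show that
$$g(u):=\frac{(u-1)\max\{k-u,4\}}{2}-\rho(u+k)\ge 0.$$
The function $g$ is concave for $3\le u\le k-4$ and increasing for $u\ge k-4$. Moreover,
$$g(3)=\frac{k+15}{k+1}>0\quad \mbox{and} \quad g(k-4)=\frac{2(4k-17)}{k+1}>0.$$
So $g(u)>0$ for all $u\ge 3$. \qed

\section{Large fragments}

Throughout this section, $k\ge 7$ and $G$ is a $k$-connected graph on $n$ vertices. A {\it cell} of $G$ is the vertex set of a triangle, or the
set of ends of a contractible edge that lies in no triangle. So $G$ has exactly $t(G)+c(G)$ cells. For $v\in V(G)$, let $\mu(v)$ be the number of cells
containing $v$. Let $m(v)$ be the minimum size of a nontrivial fragment $F$ with $v\in N(F)$, where $m(v)=\infty$ if there is no such fragment.

We say that an edge is {\it free} if no cell contains both of its ends. If $vz$ is a free edge, then $G$ is not complete and $vz$ is not
contractible; so $G$ has a $k$-cut $S$ containing $\{v,z\}$. Since $v$ and $z$ have no common neighbor, no component of $G-S$ is a single vertex. Hence,
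\begin{itemize}
\item [$(*)$] if $vz$ is a free edge, then $G$ has a $k$-cut $S$ such that $v,z\in S$ and every component of $G-S$ has at least $m(v)$ vertices.
\end{itemize}

Part $(i)$ of the next lemma is the argument of Thomassen~\cite{Th81} and Mader~\cite{Ma88}, applied at a fixed vertex. Part $(ii)$ will be used to compare the
fragments chosen at different vertices.

\begin{lem}\label{local}
Let $F$ be a fragment of $G$ and $v\in N[F]$ such that $k/2<|F|\le m(v)$. Then
\begin{itemize}
\item [$(i)$] no edge from $v$ to $F$ is free, and
\item [$(ii)$] if $G$ has a fragment $A$ such that $v\in N(A)$, $F\cap N(A)\ne \emptyset$, and $|F|\le \min\{|A|,|\overline A|\}$, then
$|F|\le k/2+\mu(v)$.
\end{itemize}
\end{lem}

\pf First, we show that

\begin{itemize}
\item [(1)] if $A$ is a fragment as in $(ii)$ and $S=N(A)$, then $|F\cap S|\le k/2$, the set $F-S$ is independent, and each vertex of $F-S$ is adjacent to
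every vertex of $S\cap N[F]$.
\end{itemize}
By Lemma~\ref{cross}, $|F\cap S|\le k/2$, and each component $D$ of $G[F-S]$ is a fragment with $v\in S\cap N[F]\subseteq N(D)$. Since
$F\cap S\ne \emptyset$, we have $|D|<|F|\le m(v)$. So $D$ is a single vertex, by the definition of $m(v)$. This proves (1).

\medskip

Suppose $z\in F$ and $vz$ is a free edge. Let $S$ be the $k$-cut from $(*)$, and let $A$ be a component of $G-S$. Then (1) applies to $A$.
Since $|F|>k/2$, there is a vertex in $F-S$, and by (1) it is adjacent to both $v$ and $z$. This is a contradiction, as $vz$ is free. So $(i)$ holds.

Now let $A$ be as in $(ii)$, and let $S=N(A)$. By (1) and $(i)$, each vertex of $F-S$ lies in a cell together with $v$. These cells are distinct,
because $F-S$ is independent. Hence $|F-S|\le \mu(v)$, and $(ii)$ follows from (1). \qed

\medskip

Let $Z$ be the union of all small fragments of $G$. We partition $V(G)$ into the sets
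\begin{align*}
V_1&=N[Z],\\
V_2&=\{v\in V(G)-V_1:\mu(v)\ge k/2-3\},\\
V_3&=\{v\in V(G)-V_1:\mu(v)< k/2-3\}.
\end{align*}
The main step is to find distinct cells for almost all vertices in $V_3$.

\begin{lem}\label{assign}
There exist $X\subseteq V_3$ and pairwise distinct cells $\Delta_x$, $x\in X$, such that $|X|\ge \frac{k-3}{k}|V_3|$ and $x\in \Delta_x$ for all $x\in X$.
\end{lem}

\pf Let $x\in V_3$. Each cell accounts for at most two edges at $x$, and $2\mu(x)<k$; so $x$ is incident with a free edge. Hence, by $(*)$, $m(x)\le (n-k)/2$. Choose a
nontrivial fragment $F_x$ with $x\in N(F_x)$ and $|F_x|=m(x)$. Since $x\notin V_1$, $F_x$ is not small. Therefore,

\begin{itemize}
\item [(1)] $k/2+\mu(y)<k-3\le |F_x|\le |\overline{F_x}|$ for all $x,y\in V_3$.
\end{itemize}

We claim that

\begin{itemize}
\item [(2)] if $x,y\in V_3$ and $y\in F_x$, then $m(y)<m(x)$.
\end{itemize}
For, suppose $m(x)\le m(y)$. Then, by (1), we may apply $(ii)$ of Lemma~\ref{local} with $F=F_x$, $v=y$ and $A=F_y$; note that $y\in F_x\cap N(F_y)$.
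We obtain $|F_x|\le k/2+\mu(y)$, contradicting (1).

\medskip

We also claim that

\begin{itemize}
\item [(3)] if $x,y\in V_3$, $m(x)=m(y)$, $x\in N(F_y)$, and $F_x\cap F_y\ne \emptyset$, then $F_x=F_y$.
\end{itemize}
For, otherwise, $F_x\not\subseteq F_y$, since the two sets have the same size. As $G[F_x]$ is connected and intersects $F_y$, it follows that
$F_x\cap N(F_y)\ne \emptyset$. So by (1), we may apply $(ii)$ of Lemma~\ref{local} with $F=F_x$, $v=x$ and $A=F_y$. This gives
$|F_x|\le k/2+\mu(x)$, again contradicting (1).

\medskip

Let ${\cal F}=\{F_x:x\in V_3\}$. For $F\in {\cal F}$, let $Y_F=\{x\in V_3:F_x=F\}$, and choose $X_F\subseteq Y_F$ with
$|X_F|=\min\{|Y_F|,|F|\}$. Since $|Y_F|\le |N(F)|=k$ and $|F|\ge k-3$, we have $|X_F|\ge \frac{k-3}{k}|Y_F|$. Let $X=\bigcup_{F\in {\cal F}}X_F$. The sets
$Y_F$ partition $V_3$; so $|X|\ge \frac{k-3}{k}|V_3|$.

By Lemma~\ref{matching}, we may choose a neighbor $z_x\in F_x$ of each $x\in X$ so that

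\begin{itemize}
\item [(4)] $z_x\ne z_y$ for all distinct $x,y\in X$ with $F_x=F_y$.
\end{itemize}
By (1) and $(i)$ of Lemma~\ref{local}, the edge $xz_x$ is not free. Let $\Delta_x$ be a cell containing $\{x,z_x\}$. Since $\Delta_x$ is a clique and
$z_x\in F_x$, we have $\Delta_x\subseteq N[F_x]$.

It remains to show that these cells are distinct. Suppose $\Delta_x=\Delta_y$ for distinct $x,y\in X$, where $m(x)\le m(y)$. Then $y\notin F_x$ by (2);
so $y\in N(F_x)$. Hence $m(y)\le |F_x|=m(x)$ and, thus, $m(x)=m(y)$. By (2) again, $x\notin F_y$; so $x\in N(F_y)$. In particular,
$z_x,z_y\notin \{x,y\}$. Since $|\Delta_x|\le 3$, it follows that $z_x=z_y$. Now $F_x=F_y$ by (3), which contradicts (4). \qed

\medskip

\noindent {\it Proof of Theorem~\ref{lower}.} Let $X$ and $\Delta_x$, $x\in X$, be as in Lemma~\ref{assign}. We divide the cells of $G$ into three types:
\begin{itemize}
\item [(a)] the cells that intersect $Z$,
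\item [(b)] the cells $\Delta_x$ with $x\in X$, and
\item [(c)] all other cells.
\end{itemize}
A cell of type (a) is contained in $V_1$, while a cell of type (b) has a vertex in $V_3$. So no cell has two types. Let $n_a,n_b,n_c$ be the numbers of cells of
types (a), (b), (c), respectively. By Lemmas~\ref{small} and \ref{assign},
$$|V_1|\le \frac{k+1}{k-6}\,n_a \quad \mbox{and} \quad |V_3|\le \frac{k}{k-3}\,n_b.$$
Cells of types (a), (b), (c) contain at most $0,2,3$ vertices of $V_2$, respectively. So
$$\frac{k-6}{2}\,|V_2|\le \sum_{v\in V_2}\mu(v)\le 2n_b+3n_c.$$
Therefore,
$$n\le \frac{k+1}{k-6}\,n_a+\left(1+\frac{3}{k-3}+\frac{4}{k-6}\right)n_b+\frac{6}{k-6}\,n_c\le \frac{k+1}{k-6}\,(n_a+n_b+n_c).$$
Since $n_a+n_b+n_c=t(G)+c(G)$, the assertion follows. \qed

\section{A periodic graph}

We now turn to Theorem~\ref{upper}. Let $k\ge 12$ and $r=\lfloor k/2\rfloor$; so $r\ge 6$. For an edge $ij$ between two integers, we call $|i-j|$ its
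{\it length}. If no edge of a graph on the integers has length more than $k$, then any $k$ consecutive integers form a cut. So only the edges of length
exactly $k$ need triangles to stop them from being contractible. To avoid other triangles, we use the familiar fact that the integers in $(k/2,k]$ form a sum-free set.

\begin{lem}\label{strip}
There exists a $k$-regular graph $H$ with $V(H)=\mathbb{Z}$ such that
\begin{itemize}
\item [$(i)$] every edge of $H$ has length in $[r,k]$, and $ij\in E(H)$ whenever $|i-j|\in \{r+1,r+2,k\}$,
\item [$(ii)$] every triangle of $H$ has an edge of length $k$, and every edge of length $k$ lies in exactly one triangle,
\item [$(iii)$] the set $[r+1,k]$ is independent in $H$, and each of its vertices has $k-r-1$ or $k-r$ neighbors that are larger than $k$, and
\item [$(iv)$] for every integer $L$ with $L\equiv r-1 \pmod{k+1}$, the set $[L-k+1,L-r]$ is independent in $H$, and each of its vertices has $k-r$ neighbors that
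are smaller than $L-k+1$.
\end{itemize}
\end{lem}

\pf We consider two cases.

\medskip

{\it Case} 1. $k=2r$.

Let $ij\in E(H)$ if, and only if, $|i-j|\in [r,2r-2]\cup \{2r\}$. There are $r$ such lengths; so $H$ is $k$-regular and $(i)$ holds. The triangles of $H$ are
precisely the triples $\{i,i+r,i+2r\}$, which gives $(ii)$. The sets in $(iii)$ and $(iv)$ consist of $r$ consecutive integers. So they are independent, and
each of their vertices has $r$ neighbors on either side of the set. Thus $(iii)$ and $(iv)$ hold.

\medskip

{\it Case} 2. $k=2r+1$.

All residues are taken modulo $k+1=2r+2$. For $i<j$, let $ij\in E(H)$ if, and only if, one of the following holds:
\begin{itemize}
\item [(a)] $j-i\in [r+1,2r-1]\cup \{2r+1\}$, and it is not the case that $j-i=r+3$ and $i\equiv r$.
\item [(b)] $j-i=r$, and the residue of $i$ is in $[0,r]$.
\item [(c)] $j-i=2r$, and $i\equiv 1$.
\end{itemize}
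Then $(i)$ holds. Note that an edge excluded in (a) has its larger end congruent to $1$, an edge in (b) has the residue of its larger end in $[r,2r]$, and an edge in
(c) has its larger end congruent to $2r+1$. Hence, the numbers of larger and smaller neighbors of a vertex are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
residue & $0$ & $1$ & $[2,r-1]$ & $r$ & $[r+1,2r+1]$\\ \hline
larger neighbors & $r+1$ & $r+2$ & $r+1$ & $r$ & $r$\\
smaller neighbors & $r$ & $r-1$ & $r$ & $r+1$ & $r+1$
\end{tabular}
\end{center}
So $H$ is $k$-regular.

Suppose $i<j<l$ form a triangle in $H$. By $(i)$, the pair $(j-i,l-j)$ is $(r,r)$, $(r,r+1)$ or $(r+1,r)$. In the first case, (b) forces $i\equiv 0$ and (c) forces $i\equiv 1$,
a contradiction. So $l-i=k$. Conversely, $\{i,i+r,i+k\}$ is a triangle exactly when the residue of $i$ is in $[0,r]$, and $\{i,i+r+1,i+k\}$ is a
triangle exactly when the residue of $i$ is in $[r+1,2r+1]$. This proves $(ii)$.

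The sets in $(iii)$ and $(iv)$ consist of $r+1$ consecutive integers, with residues $r+1,\ldots,2r+1$ in this order. An edge within such a set would have length $r$ and its
smaller end congruent to $r+1$, which (b) does not allow. So both sets are independent. Now $(iii)$ and $(iv)$ follow from the last column of the table. \qed

\section{Finding critical graphs}

Recall that $k\ge 12$ and $r=\lfloor k/2\rfloor$, and let $H$ be the graph from Lemma~\ref{strip}. Let $L\ge 2k^2+2k$ be an integer with $L\equiv r-1 \pmod{k+1}$. We
construct a graph $G$ on $L+6$ vertices by modifying the subgraph of $H$ induced by $[1,L]$ at both ends.

We describe the modification at the left end. Let
$$T=[1,k],\qquad Q=[1,r],\qquad P=[r+1,k],\qquad D=[r+1,r+5]\cup \{k\}.$$
Partition the six vertices of $D$ into pairs $D_1,D_2,D_3$. For $v\in P$, let $s(v)=2$ if $v\in D$, and $s(v)=3$ otherwise. We define sets $M(v)\subseteq Q$ with
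$|M(v)|=s(v)$. For $j\in [1,r]$, let
$$M(r+j)=\{j+1,\ldots,j+s(r+j)\},$$
where the elements are reduced modulo $r$ into $Q$. When $k$ is odd, one vertex of $P$ remains, namely $k$, and we let $M(k)=\{4,5\}$.
Note that $4\notin M(r+1)$ and $5\notin M(r+2)$. Since $r\ge 6$, it follows that

\begin{itemize}
\item [(A1)] each vertex of $Q$ belongs to at most three of the sets $M(v)$; and, for $v\in P$, neither $v-r$ nor $v-r-1$ belongs to $M(v)$.
\end{itemize}

Now perform the following operations.
\begin{itemize}
\item [(a)] Delete all edges of $H$ with both ends in $T$.
\item [(b)] Add a triangle on a set $K=\{a_1,a_2,a_3\}$ of new vertices, and join $a_i$ to every vertex of $T-D_i$, for $i\in [1,3]$.
\item [(c)] Join every two vertices of $Q$.
\item [(d)] Join each $v\in P$ to every vertex of $Q-M(v)$. If $v$ has only $k-r-1$ neighbors larger than $k$, then also join $v$ to one vertex of $M(v)$.
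\end{itemize}
At the right end, we perform the mirror image of these operations under the map $i\mapsto L+1-i$, using $(iv)$ of Lemma~\ref{strip} in place of $(iii)$. We write $T'$ and $K'$ for the sets
corresponding to $T$ and $K$. This completes the definition of $G$.

Each $v\in P$ has $s(v)$ neighbors in $K$. So by (d) and $(iii)$ of Lemma~\ref{strip}, $v$ has degree $k$ in $G$. The same holds at the right end, and the vertices in $[k+1,L-k]$ keep
their neighbors from $H$. Thus,

\begin{itemize}
\item [(A2)] every vertex in $K\cup K'\cup [r+1,L-r]$ has degree $k$ in $G$.
\end{itemize}

By (A1), and since $D\subseteq P$,

\begin{itemize}
\item [(A3)] each vertex of $Q$ is adjacent in $G$ to all of $K$ and to at least $k-4$ vertices of $T$.
\end{itemize}

Every edge of $G-(K\cup K')$ has length at most $k$. Also, $N(K)=T$ and $N(K')=T'$. Hence,

\begin{itemize}
\item [(A4)] any set $W$ of $k$ consecutive integers in $[1,L]$ is a $k$-cut of $G$, separating $K$ and the integers below $W$ from $K'$ and the integers above $W$.
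\end{itemize}

For $i\in [1,k]$, let $R_i$ be the path in $G$ through the vertices $i,i+k,i+2k,\ldots$ of $[1,L]$, in this order. We call these $k$ disjoint paths the {\it rails} of $G$.

\begin{lem}\label{connected}
The graph $G$ is $k$-connected.
\end{lem}

\pf Suppose $X\subseteq V(G)$, $|X|<k$, and $G-X$ is not connected. Since $L-2k\ge 2k^2$, there is a set of $2k$ consecutive integers in $[k+1,L-k]$ that is disjoint from $X$. Let $W$
consist of the first $k$ of them. By $(i)$ of Lemma~\ref{strip}, any two consecutive vertices $i,i+1$ of $W$ have the common neighbor $i+r+2\notin X$. So $W$ is contained in one
component of $G-X$. Let $Y$ be another component of $G-X$; then $N(Y)\subseteq X$. By (A4), $Y$ lies on one side of $W$. The argument is the same for both sides, so we assume that $Y$
consists of vertices of $K$ and integers below $W$. Since each rail intersects $W$,

\begin{itemize}
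\item [(1)] every rail that intersects $N[Y]$ contains a vertex of $X$.
\end{itemize}

We claim that

\begin{itemize}
\item [(2)] $Y\cap K=\emptyset$.
\end{itemize}
For, if $|Y\cap K|\ge 2$ then $T\subseteq N[Y]$; so $|X|\ge k$ by (1), a contradiction. If $|Y\cap K|=1$ then $X$ contains the other two vertices of $K$, and $N[Y]$ intersects at least
$k-2$ rails. So again $|X|\ge k$ by (1), a contradiction.

\medskip

Moreover,

\begin{itemize}
\item [(3)] $Y\cap Q=\emptyset$.
\end{itemize}
For, otherwise, $K\subseteq X$ by (2) and (A3). Also by (A3), $N[Y]$ contains at least $k-3$ vertices of $T$ and, hence, intersects at least $k-3$ rails. So $|X|\ge k$ by (1), a contradiction.

\medskip

Let $v$ be the smallest integer in $Y$. By (3) and (A2), $v$ has degree $k$. Each neighbor of $v$ that is in $K$ or is smaller than $v$ belongs to $X$. The other neighbors of $v$ lie in
$[v+1,v+k]$ and, hence, on distinct rails. Let $u$ be one of them. Either $u\in X$, or $u\in Y$ and the rail through $u$ meets $X$ between $u$ and $W$. In both cases, this rail contains a vertex of $X$ that
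is larger than $v$. Thus $|X|\ge k$, a contradiction. \qed

\begin{lem}\label{critical}
No edge of $G$ is contractible.
\end{lem}

\pf Let $e\in E(G)$. We need to find a $k$-cut containing both ends of $e$. If $e$ joins two integers and has length less than $k$, then such a cut is given by (A4). In the remaining cases, we
find a common neighbor of the ends of $e$ that has degree $k$. Its neighborhood is then the desired $k$-cut.

Suppose $e$ has an end in $K\cup K'$, say $a_1$. The other end of $e$ is in $K\cup T$. So it is adjacent to $a_2$ or $a_3$, as $K$ is a clique and $D_2\cap D_3=\emptyset$. Both $a_2$ and $a_3$ are adjacent to $a_1$
and have degree $k$, as required.

Hence, we may assume that $e$ joins $i$ and $i+k$, where $i\in [1,L-k]$. Then $e\in E(H)$. By $(i)$ and $(ii)$ of Lemma~\ref{strip}, $i$ and $i+k$ have a common neighbor $j$ in $H$, with $j-i\in \{r,k-r\}$. So
$j\in [r+1,L-r]$, and $j$ has degree $k$ in $G$ by (A2). It remains to check that the edges of $H$ from $j$ to $i$ and $i+k$ belong to $G$. This can fail only if $i,j\in T$, or if $j,i+k\in T'$. The two cases are mirror images;
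so assume $i,j\in T$. Then $j\in P$, and $i\in Q$ since $P$ is independent in $H$. As $i\in \{j-r,j-r-1\}$, it follows from (A1) that $i\notin M(j)$. So the edge $ij$ was restored in (d). \qed

\medskip

\noindent {\it Proof of Theorem~\ref{upper}.} By Lemmas~\ref{connected} and \ref{critical}, $G$ is contraction-critically $k$-connected. By $(ii)$ of Lemma~\ref{strip}, at most $L-k$ triangles of $G$ have all
their edges in $H$. Any other triangle of $G$ has an edge with both ends in $K\cup T$, or with both ends in $K'\cup T'$. So it is contained in $K\cup [1,2k]$ or in $K'\cup [L-2k+1,L]$. Since $2k+3\le 9k/4$, we have
$$t(G)\le L-k+2\binom{2k+3}{3}\le |V(G)|+\frac{1}{3}\left(\frac{9k}{4}\right)^3<|V(G)|+4k^3.$$
There are infinitely many choices for $L$, and this completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{EES86} Y. Egawa, H. Enomoto and A. Saito, Contractible edges in triangle-free graphs, {\it Combinatorica} {\bf 6} (1986) 269--274.

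\bibitem{Kr05} M. Kriesell, Triangle density and contractibility, {\it Combin. Probab. Comput.} {\bf 14} (2005) 133--146.

\bibitem{Kr13} M. Kriesell, Minimal connectivity, in {\it Topics in Structural Graph Theory} (L. W. Beineke and R. J. Wilson, eds.), Cambridge University Press, 2013;
arXiv:1101.2357.

\bibitem{Ma71} W. Mader, Eine Eigenschaft der Atome endlicher Graphen, {\it Arch. Math.} {\bf 22} (1971) 333--336.

\bibitem{Ma88} W. Mader, Generalizations of critical connectivity of graphs, {\it Discrete Math.} {\bf 72} (1988) 267--283.

\bibitem{Th81} C. Thomassen, Nonseparating cycles in $k$-connected graphs, {\it J. Graph Theory} {\bf 5} (1981) 351--354.

\bibitem{Tu61} W. T. Tutte, A theory of 3-connected graphs, {\it Proc. K. Ned. Akad. Wet. Ser. A} {\bf 64} (1961) 441--455.

\end{thebibliography}
\end{document}
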